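\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\AnE}{A^n(\Omega,E)}
\newcommand{\AmF}{A^m(\Omega',F)}
\newcommand{\AnR}{A^n(\Omega,\R)}
\newcommand{\AmR}{A^m(\Omega',\R)}

\title[Local operators and biseparating maps]{Local operators and
biseparating maps between spaces of vector-valued differentiable functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ and $F$ be Banach spaces, and let $\Omega\subset\R^p$ and
$\Omega'\subset\R^q$ be open. We give a short proof of Araujo's theorem
that a linear biseparating map $T$ between spaces of differentiable
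functions $\AnE$ and $\AmF$ can exist only when $p=q$ and $n=m$, and then
has the form $(Tf)(y)=(Jy)(f(h(y)))$, with $h$ a diffeomorphism of class
$C^n$ and $J$ a family of isomorphisms of class ${\rm s}$-$C^n$. In
particular $T$ is continuous. The proof rests on a single elementary
estimate for local operators. It works for additive maps as well, which
answers a question of Araujo.
\end{abstract}

\maketitle

\section{Introduction}

A ring of functions often determines the space on which the functions
live. For example, an isomorphism between the rings of real continuous
functions on two realcompact spaces is composition with a homeomorphism
\cite{GJ}, and is therefore continuous for the compact-open topologies.
Myers \cite{My} showed that a compact $C^n$ manifold is likewise determined
by its algebra of $C^n$ functions. Functions with values in a Banach space
cannot be multiplied, but one can still ask whether two of them have
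disjoint cozero sets. The additive bijections that respect this relation in
both directions are called \emph{biseparating}, and they take over the role
of ring isomorphisms.

Araujo \cite{A1,A2} proved that linear biseparating maps between spaces of
vector-valued $C^n$ functions are weighted composition operators, and that
they are automatically continuous. The proof in \cite{A1} has several
layers. It takes a homeomorphism $h$ from the compactification theory of
\cite{A3}, and uses Whitney's extension theorem to write the map as a
differential operator composed with $h$. It then obtains the smoothness of
$h$ on a dense set from the implicit function theorem, and removes the
terms of positive order one after another. A separate argument gives the
continuity of the weights. We know of no other route to the theorem. Leung
and Tang \cite{LT} and Dubarbie \cite{Du} work with the stronger hypothesis
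that common zeros are preserved. Leung and Wang \cite{LW} represent
separating maps that are assumed to be continuous. Feng and Leung \cite{FL}
develop a nonlinear theory, and single out differentiable functions as a
harder case.

Our aim is a short and self-contained proof of Araujo's theorem
(Theorem~\ref{main} below). We first show that a local operator from $C^n$
to $C^n$ satisfies $\|(Sf)(x)\|\le C_x\|f(x)\|$. This one estimate both
excludes derivatives and gives continuity. We then observe that conjugation
by a biseparating map $T$ preserves local operators. Consequently it
carries multiplications by scalar functions to operators of the same kind.
Conjugating the multiplications by the coordinate functions yields the
coordinates of $h$, which are thus smooth from the start. Compactifications,
Whitney's theorem, differential operators and the topological invariance of
dimension are not needed. Since only additivity is used, we also obtain a
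positive answer to Problem~1 of \cite{A1}.

The ingredients have a history. Testing a local operator on a series of
shrinking bumps goes back to Peetre \cite{Pe}. Scalar linear local operators
on $C^n$ functions are described in \cite{KN} and \cite{MN}, and bumps are
combined with Taylor's formula in a related way in \cite[Theorem~12]{LW}.
Transporting multiplication operators along a disjointness preserving map
is a familiar device for vector lattices and $C(K)$-modules \cite{H,AAK}.
The sum of squares in Claim~2 below is the classical way to find the
characters of a ring of smooth functions. What we contribute is the form of
Lemma~\ref{key}, and its application to conjugates of operators before
anything is known about $h$. No result from these papers is used.

One assertion of \cite{A1} needs a correction. For functions that are
differentiable up to the boundary, the equality $h(\Omega')=\Omega$ is
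stated there for all bounded open sets, and in that generality it is false
(see the Example in Section~5). We prove it when both sets are the interiors
of their closures, which is also the setting of \cite[Section~4]{Du}. All
other conclusions are proved for arbitrary bounded open sets.

\medskip

Throughout, $E$ and $F$ are nonzero Banach spaces over $\K=\R$ or
$\mathbb C$, the sets $\Omega\subset\R^p$ and $\Omega'\subset\R^q$ are open
and nonempty, and $p,q,n,m\ge1$ are integers. As in \cite{A1}, there are two
situations.

\begin{itemize}
\item \textbf{Situation 1.} $\AnE=C^n(\Omega,E)$ and $\AmF=C^m(\Omega',F)$.
We put $X:=\Omega$ and $Y:=\Omega'$.
\item \textbf{Situation 2.} The sets are bounded, and we put
$X:=\overline{\Omega}$ and $Y:=\overline{\Omega'}$. The space $\AnE$
consists of the $f\in C^n(\Omega,E)$ such that $\partial^\alpha f$ extends
continuously to $X$ for $0\le|\alpha|\le n$, and $\AmF$ is defined likewise.
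\end{itemize}

In both cases we regard $f\in\AnE$ and its derivatives of order at most $n$
as continuous functions on $X$. The space $\AnE$ contains the restrictions
of all functions in $C^n(\R^p,E)$, and it is a module over the ring $\AnR$.
An element of this ring with no zero in $X$ is invertible.

We write $c(f):=\{x\in\Omega:f(x)\ne0\}$, and $\widehat e$ for the constant
function with value $e$. The space of continuous \emph{real}-linear
functionals on $F$ is $F^*$, and the space of bounded $\K$-linear operators
from $E$ to $F$ is $L(E,F)$. The coordinate functions of $\R^p$ are
$\pi_1,\dots,\pi_p$, and $\varepsilon_i$ is the $i$-th unit vector.

\section{A preliminary result on local maps}

In this section $G$ is any Banach space, and only real scalars are used.

\begin{definition}
An additive map $S:\AnE\to A^n(\Omega,G)$ is \emph{local} if $Sf$ vanishes
on every open subset of $\Omega$ on which $f$ vanishes.
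\end{definition}

\begin{lemma}\label{key}
Let $S:\AnE\to A^n(\Omega,G)$ be local. For each $x_0\in X$ there is a
constant $C$ such that
\begin{equation}\label{est}
\|(Sf)(x_0)\|\le C\|f(x_0)\|\qquad\text{for all } f\in\AnE.
\end{equation}
Moreover, $S(\varphi f)=\varphi\,Sf$ for all $\varphi\in\AnR$ and
$f\in\AnE$.
\end{lemma}

\begin{proof}
If no $C$ works, there are functions $f_j$, $j\ge1$, with
$\|(Sf_j)(x_0)\|>4^j\|f_j(x_0)\|$. An additive map commutes with rational
scalars. So, after multiplying $f_j$ by a rational number, we have
\begin{equation}\label{bad}
\|f_j(x)\|<2^{-j}\qquad\text{and}\qquad\|(Sf_j)(x)\|>2^j
\end{equation}
at $x=x_0$, and hence at all nearby points. Choose distinct points
$x_j\in\Omega\setminus\{x_0\}$, converging to $x_0$, such that \eqref{bad}
holds at $x=x_j$. Then choose pairwise disjoint open balls
$B_j\subset\Omega$ with centres $x_j$ and radii tending to $0$.

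Fix $\psi\in C^\infty(\R^p,\R)$ equal to $1$ near the origin and to $0$ for
$|x|\ge1/2$, and let $M$ bound $|\partial^\alpha\psi|$ for $|\alpha|\le n$.
For a rational $r_j>0$ smaller than the radius of $B_j$, define
\[
u_j(x):=r_j^{\,n}\,\psi\Big(\frac{x-x_j}{r_j}\Big)f_j(x)
\]
on $B_j$, and $u_j:=0$ on the rest of $\R^p$. Expand $\partial^\alpha u_j$,
$|\alpha|\le n$, by Leibniz's rule. Every term carries a positive power of
$r_j$, except for the term $(\partial^\alpha\psi)((x-x_j)/r_j)\,f_j(x)$
when $|\alpha|=n$. Since $\|f_j(x_j)\|<2^{-j}$, we can take $r_j$ so small
that
\[
\sup_{\R^p}\|\partial^\alpha u_j\|\le M2^{-j}\qquad(|\alpha|\le n).
\]
Then $u:=\sum_j u_j$ belongs to $C^n(\R^p,E)$. We restrict it to $\Omega$
and put $g:=Su$.

On $B_j$ we have $u=u_j$. Thus $u=r_j^{\,n}f_j$ near $x_j$, and $u=0$ near
the point $z_j:=x_j+r_j\varepsilon_1\in B_j$. As $S$ is local,
$g(x_j)=r_j^{\,n}(Sf_j)(x_j)$, while $g$ vanishes near $z_j$. Taylor's
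inequality on the segment from $z_j$ to $x_j$ now gives
\[
2^jr_j^{\,n}<\|g(x_j)\|\le r_j^{\,n}\sup_{B_j}\|\partial_1^ng\|.
\]
So $\partial_1^ng$ is unbounded in every neighbourhood of $x_0$, although it
is continuous on $X$. This contradiction proves \eqref{est}.

By \eqref{est}, $(Sf)(x_0)$ depends only on $f(x_0)$, and it does so through
a continuous additive map $E\to G$. Such a map is $\R$-linear, and the last
assertion follows.
\end{proof}

\section{Biseparating maps: the representation}

\begin{definition}
An additive map $T:\AnE\to\AmF$ is \emph{separating} if
$c(f)\cap c(g)=\emptyset$ implies $c(Tf)\cap c(Tg)=\emptyset$. It is
\emph{biseparating} if it is a separating bijection with separating inverse.
\end{definition}

This notion is symmetric, so whatever we prove for $T$ also holds for
$T^{-1}$.

\begin{lemma}\label{conj}
If $T:\AnE\to\AmF$ is biseparating and $P:\AmF\to\AmF$ is local, then
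$T^{-1}PT$ is local.
\end{lemma}

\begin{proof}
Let $f$ vanish on an open set $U\subset\Omega$, and let $x\in U$. Take
$b\in\AnE$ with $x\in c(b)\subset U$. As $T$ is separating, $Tf$ vanishes on
the open set $c(Tb)$, and hence so does $PTf$. As $T^{-1}$ is separating,
$T^{-1}PTf$ vanishes on $c(b)$, and in particular at $x$.
\end{proof}

\begin{prop}\label{rep}
Let $T:\AnE\to\AmF$ be biseparating. Then $T$ is $\R$-linear, $p=q$ and
$n=m$. There are a homeomorphism $h:Y\to X$ and bounded $\R$-linear
bijections $Jy:E\to F$ such that
\begin{equation}\label{form}
(Tf)(y)=(Jy)(f(h(y)))\qquad(f\in\AnE,\ y\in Y).
\end{equation}
The map $h$ is a $C^n$ diffeomorphism of $\Omega'$ onto an open subset of
$\R^p$. This subset is $\Omega$ whenever
\begin{equation}\label{reg}
\Omega=\operatorname{int}X\qquad\text{and}\qquad
\Omega'=\operatorname{int}Y,
\end{equation}
and in particular always in Situation~1.
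\end{prop}

\begin{proof}
We divide the proof into four claims.

\medskip

\textbf{Claim 1.} \emph{There is a ring isomorphism $\Theta:\AnR\to\AmR$
such that}
\begin{equation}\label{theta}
T(\varphi f)=(\Theta\varphi)\,Tf\qquad(\varphi\in\AnR,\ f\in\AnE).
\end{equation}

Fix $v\in F$ and $\lambda\in F^*$ with $\lambda(v)=1$. Each $g\in\AmF$
defines a local map $P_gw:=(\lambda\circ w)\,g$ of $\AmF$ into itself, and
$P_g\widehat v=g$. Let $M_\varphi$ denote multiplication by $\varphi$. By
Lemmas \ref{conj} and \ref{key}, $T^{-1}P_gT$ commutes with $M_\varphi$.
Equivalently, $P_g$ commutes with $N:=TM_\varphi T^{-1}$. Therefore
\[
Ng=NP_g\widehat v=P_gN\widehat v=(\lambda\circ N\widehat v)\,g
\]
for every $g$. This says that $TM_\varphi T^{-1}=M_{\Theta\varphi}$, where
$\Theta\varphi:=\lambda\circ N\widehat v\in\AmR$. A function is determined
by its multiplication operator, so $\Theta$ preserves sums, products and the
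unit. The same construction for $T^{-1}$ gives the inverse of $\Theta$.

\medskip

\textbf{Claim 2.} \emph{The map $h:=(\Theta\pi_1,\dots,\Theta\pi_p)$ is a
homeomorphism of $Y$ onto $X$, and $\Theta\varphi=\varphi\circ h$ for every
$\varphi$. The coordinates of $k:=h^{-1}$ belong to $\AnR$.}

Fix $y\in Y$ and consider the unital ring homomorphism
$\chi(\varphi):=(\Theta\varphi)(y)$. It fixes the constants, because the
identity is the only unital ring endomorphism of $\R$. Given $\varphi$, it
therefore annihilates
\[
\sigma:=\sum_{i=1}^p\big(\pi_i-\chi(\pi_i)\big)^2
+\big(\varphi-\chi(\varphi)\big)^2 .
\]
So $\sigma$ is not invertible, and it has a zero in $X$. That zero can only
be $h(y)$. Hence $h(y)\in X$ and $\varphi(h(y))=(\Theta\varphi)(y)$.

In the same way, $\Theta^{-1}$ is composition with a map $k:X\to Y$ whose
coordinates belong to $\AnR$. From
$\pi_i=\Theta^{-1}\Theta\pi_i=\pi_i\circ h\circ k$ we see that $h\circ k$ is
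the identity, and by symmetry so is $k\circ h$.

\medskip

\textbf{Claim 3.} \emph{We have $p=q$ and $n=m$, and $h$ is a $C^n$
diffeomorphism of $\Omega'$ onto an open set, which is $\Omega$ if
\eqref{reg} holds.}

The set $W:=\Omega'\cap h^{-1}(\Omega)$ is dense in $Y$, being the
intersection of two dense open subsets. (In Situation~1 it is all of $Y$.)
The chain rule gives $Dk(h(y))\,Dh(y)=I$ on $W$, and by continuity this
holds on $Y$. Thus $q\le p$, and $p=q$ by symmetry. So $Dh(y)$ is always
invertible. By the inverse function theorem, $h(\Omega')$ is open in $\R^p$
and $k$ is of class $C^m$ on it.

It follows that every $\varphi=(\Theta\varphi)\circ k$ in $\AnR$ is of class
$C^m$ on $h(\Omega')$. For $a\in h(\Omega')$, the function
$(\pi_1-a_1)^n|\pi_1-a_1|$ belongs to $\AnR$ and is not of class $C^{n+1}$
near $a$. Hence $m\le n$, and $m=n$ by symmetry.

Finally, the open set $h(\Omega')$ lies in $\operatorname{int}X$, and
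likewise $k(\Omega)\subset\operatorname{int}Y$. Under \eqref{reg} this gives
$h(\Omega')=\Omega$.

\medskip

\textbf{Claim 4.} \emph{$T$ is $\R$-linear, and the maps $Jy$ defined by
$(Jy)(e):=(T\widehat e)(y)$ are bounded $\R$-linear bijections that satisfy
\eqref{form}.}

Since $\Theta$ fixes the constants, \eqref{theta} shows that $T$ is
$\R$-linear, and hence so is each $Jy$. For $\mu\in F^*$ define
$S_\mu:\AnE\to\AnR$ by
\[
S_\mu f:=\Theta^{-1}(\mu\circ Tf)=\mu\circ Tf\circ k .
\]
By \eqref{theta}, $S_\mu(\varphi f)=\varphi\,S_\mu f$. So $S_\mu$ is local:
if $f$ vanishes near $x\in\Omega$, choose $\varphi$ with $\varphi(x)=1$ and
$\varphi f=0$ to get $(S_\mu f)(x)=0$. Lemma~\ref{key}, applied at the point
$h(y)$, gives
\begin{equation}\label{weak}
|\mu((Tf)(y))|\le C_{\mu,y}\,\|f(h(y))\|\qquad(f\in\AnE).
\end{equation}
As $\mu$ is arbitrary, $f(h(y))=0$ implies $(Tf)(y)=0$. Applying this to
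$f-\widehat e$ with $e:=f(h(y))$, we obtain \eqref{form}. For constant $f$,
\eqref{weak} says that $Jy$ maps the unit ball of $E$ to a weakly bounded
set. So $Jy$ is bounded, by the uniform boundedness principle.

Symmetrically, $(T^{-1}g)(x)=(J'x)(g(k(x)))$ for certain maps $J'x:F\to E$.
Applying $T^{-1}T$ and $TT^{-1}$ to constant functions shows that $J'(h(y))$
is the inverse of $Jy$.
\end{proof}

\section{Consequences for automatic continuity}

Following \cite{A1}, call a topology on $\AnE$ \emph{compatible with
pointwise convergence} if it makes $\AnE$ a Fr\'echet space in which every
null sequence tends to zero at each point of $\Omega$. The usual topologies
are of this kind. They are given by uniform convergence of the derivatives
of order at most $n$ on the compact subsets of $X$.

\begin{theorem}\label{cont}
If $\AnE$ and $\AmF$ carry topologies compatible with pointwise
convergence, then every biseparating map $T:\AnE\to\AmF$ is continuous.
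\end{theorem}

\begin{proof}
Let $f_j\to0$ and $Tf_j\to g$. For $y$ in the dense set
$\Omega'\cap h^{-1}(\Omega)$, Proposition~\ref{rep} gives
$g(y)=\lim_j(Jy)(f_j(h(y)))=0$, because $Jy$ is bounded. So $g=0$. Since $T$
is $\R$-linear, the closed graph theorem applies.
\end{proof}

\section{Biseparating maps and weights of class ${\rm s}$-$C^n$}

It remains to determine the regularity of $J$. The relevant class was
introduced in \cite{A1}.

\begin{definition}
A norm continuous map $K:\Omega'\to L(E,F)$ is \emph{of class
${\rm s}$-$C^1$} if there are maps $K_1,\dots,K_q:\Omega'\to L(E,F)$,
continuous for the strong operator topology, such that $y\mapsto(K_iy)(e)$
is the $i$-th partial derivative of $y\mapsto(Ky)(e)$ for every $e\in E$. A
map $J:\Omega'\to L(E,F)$ is \emph{of class ${\rm s}$-$C^n$} if it is of
class $C^{n-1}$ for the operator norm and its partial derivatives of order
$n-1$ are of class ${\rm s}$-$C^1$.
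\end{definition}

The next lemma is a standard consequence of uniform boundedness.

\begin{lemma}\label{strong}
Let $J:\Omega'\to L(E,F)$ be such that $J^e:y\mapsto(Jy)(e)$ is of class
$C^n$ for every $e\in E$. Then $J$ is of class ${\rm s}$-$C^n$.
\end{lemma}

\begin{proof}
For $|\alpha|\le n$ put $J_\alpha(y)e:=(\partial^\alpha J^e)(y)$. The map
$J_{\alpha+\varepsilon_i}(y)$ is a pointwise limit of difference quotients
of $J_\alpha$. By induction and the Banach--Steinhaus theorem, every
$J_\alpha(y)$ belongs to $L(E,F)$. Each $J_\alpha$ is strongly continuous by
hypothesis. So on a closed ball $B\subset\Omega'$ the uniform boundedness
principle gives a common bound $C$ for all the norms $\|J_\alpha(y)\|$.

Apply the mean value and Taylor inequalities to $\partial^\alpha J^e$, and
take the supremum over $\|e\|\le1$. For $y,\,y',\,y+t\varepsilon_i\in B$ we
obtain
\begin{align*}
\|J_\alpha(y')-J_\alpha(y)\|&\le qC\,|y'-y| &&(|\alpha|\le n-1),\\
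\|J_\alpha(y+t\varepsilon_i)-J_\alpha(y)-tJ_{\alpha+\varepsilon_i}(y)\|
&\le Ct^2 &&(|\alpha|\le n-2).
\end{align*}
Hence $J$ is of class $C^{n-1}$ in norm, with $\partial^\alpha J=J_\alpha$.
For $|\alpha|=n-1$, the maps $J_{\alpha+\varepsilon_i}$ show that $J_\alpha$
is of class ${\rm s}$-$C^1$.
\end{proof}

We can now state the full result. It contains \cite[Theorem~5.2]{A1}, with
the correction announced in the Introduction.

\begin{theorem}\label{main}
Let $T:\AnE\to\AmF$ be a $\K$-linear biseparating map. Then $p=q$, $n=m$,
and there are a homeomorphism $h:Y\to X$ and a map $J:Y\to L(E,F)$ such that
\[
(Tf)(y)=(Jy)(f(h(y)))\qquad(f\in\AnE,\ y\in Y).
\]
Every $Jy$ is an isomorphism of $E$ onto $F$, and $J$ is of class
${\rm s}$-$C^n$ on $\Omega'$. The map $h$ is a $C^n$ diffeomorphism of
$\Omega'$ onto the open set $h(\Omega')$. In Situation~1 we have
$h(\Omega')=\Omega$, and the same is true in Situation~2 if $\Omega$ and
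$\Omega'$ are the interiors of their closures.
\end{theorem}

\begin{proof}
Take $h$ and $J$ from Proposition~\ref{rep}. Since
$(Jy)(e)=(T\widehat e)(y)$, each $Jy$ is $\K$-linear and $J$ satisfies the
hypothesis of Lemma~\ref{strong}.
\end{proof}

\noindent\textbf{Remark.} In Situation~2, the formula
$J_\alpha(y)e=(\partial^\alpha T\widehat e)(y)$ makes sense on all of $Y$.
By the Banach--Steinhaus theorem, it extends $J_\alpha$ to a strongly
continuous map $Y\to L(E,F)$ for $|\alpha|\le n$.

\medskip

The following corollaries are immediate. The last one holds because
biseparating maps are $\R$-linear by Proposition~\ref{rep}, and it answers
Problem~1 of \cite{A1}.

\begin{corollary}
If $E=F=\K$, every $\K$-linear biseparating map has the form
$Tf=a\cdot(f\circ h)$, with $h$ as above and $a\in A^n(\Omega',\K)$ nowhere
zero.
\end{corollary}

\begin{corollary}
Biseparating maps are continuous for the topologies of pointwise convergence
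on $X$ and $Y$.
\end{corollary}

\begin{corollary}
Theorem~\ref{main} holds, with $\K=\R$, for biseparating maps that are only
assumed to be additive.
\end{corollary}

\noindent\emph{Example.} The last hypothesis of Theorem~\ref{main} cannot be
dropped. In Situation~2, take $\Omega=(-1,0)\cup(0,1)$ and $\Omega'=(-1,1)$.
A continuous function on $\Omega'$ whose derivative on $\Omega$ is
continuous and has a limit at $0$ is of class $C^1$ on $\Omega'$. Applying
this to successive derivatives, we see that continuous extension across $0$
is a linear bijection of $\AnE$ onto $A^n(\Omega',E)$. It is biseparating,
yet $\Omega$ and $\Omega'$ are not homeomorphic.

On the other hand, $h$ is the only possible choice. In any representation of
$T$ of the form \eqref{form} on $\Omega'$, the identity
$T(\pi_if)=(\Theta\pi_i)\,Tf$ forces the coordinates of the underlying map
to be $\Theta\pi_1,\dots,\Theta\pi_p$. So Theorem~\ref{main} produces the
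diffeomorphism of $\Omega'$ onto $\Omega$ asserted in \cite{A1} whenever
there is one.

\medskip

\noindent\textbf{Final Remark.} The closing section of \cite{A1} also treats
functions with bounded derivatives of order at most $n$ (respectively $m$)
on bounded convex open sets. Such functions are Lipschitz, so they extend
continuously to $X=\overline\Omega$ and $Y=\overline{\Omega'}$, and
\eqref{reg} holds. The proofs of Theorems \ref{cont} and \ref{main} apply to
these spaces, since they use the continuity of derivatives at the boundary
only twice. At the end of the proof of \eqref{est}, boundedness is enough.
In Claim~3, the boundedness of $Dk$ gives $|Dh(y)\xi|\ge\delta|\xi|$ for
some $\delta>0$, all $\xi\in\R^q$ and all $y\in W$. This inequality extends
to $y\in\Omega'$ by continuity, and the rest of the argument is unchanged.

\medskip

Two other problems of \cite{A1} are not settled by this method. For
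$C^\infty$ functions (Problem~2), Lemma~\ref{key} fails, because
differentiation is local. For functions with bounded derivatives on
unbounded sets (Problem~3), the coordinate functions used in Claim~2 need
not belong to the ring.

\begin{thebibliography}{AAK}

\bibitem[AAK]{AAK} Y.~A. Abramovich, E.~L. Arenson and A.~K. Kitover,
\emph{Banach $C(K)$-modules and operators preserving disjointness}. Pitman
Res. Notes Math. Ser. \textbf{277}, Longman.

\bibitem[A1]{A1} J. Araujo, \emph{Automatic continuity and weighted
composition operators between spaces of vector-valued differentiable
functions}. arXiv:math/0012205 (December 2000).

\bibitem[A2]{A2} J. Araujo, \emph{Linear biseparating maps between spaces of
vector-valued differentiable functions and automatic continuity}. Adv. Math.
\textbf{187} (2004), 488--520.

\bibitem[A3]{A3} J. Araujo, \emph{Realcompactness and spaces of
vector-valued functions}. Fund. Math. \textbf{172} (2002), 27--40.

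\bibitem[Du]{Du} L. Dubarbie, \emph{Maps preserving common zeros between
subspaces of vector-valued continuous functions}. arXiv:0910.2358.

\bibitem[FL]{FL} X. Feng and D.~H. Leung, \emph{Nonlinear biseparating
maps}. arXiv:2009.11570.

\bibitem[GJ]{GJ} L. Gillman and M. Jerison, \emph{Rings of continuous
functions}. Van Nostrand, Princeton, 1960.

\bibitem[H]{H} D.~R. Hart, \emph{Some properties of disjointness preserving
operators}. Indag. Math. \textbf{47} (1985), 183--197.

\bibitem[KN]{KN} R. Kantrowitz and M.~M. Neumann, \emph{Disjointness
preserving and local operators on algebras of differentiable functions}.
Glasgow Math. J. \textbf{43} (2001), 295--309.

\bibitem[LT]{LT} D.~H. Leung and W.-K. Tang, \emph{Banach--Stone theorems
for maps preserving common zeros}. arXiv:0906.0219.

\bibitem[LW]{LW} D.~H. Leung and Y.-S. Wang, \emph{Compact and weakly
compact disjointness preserving operators on spaces of differentiable
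functions}. Trans. Amer. Math. Soc. \textbf{365} (2013), 1251--1276;
arXiv:1203.3607.

\bibitem[MN]{MN} F. Massamba and P.~P. Ntumba, \emph{On sheaves of
differential operators}. Rend. Istit. Mat. Univ. Trieste \textbf{49} (2017),
357--365.

\bibitem[My]{My} S.~B. Myers, \emph{Algebras of differentiable functions}.
Proc. Amer. Math. Soc. \textbf{5} (1954), 917--922.

\bibitem[Pe]{Pe} J. Peetre, \emph{Une caract\'erisation abstraite des
op\'erateurs diff\'erentiels}. Math. Scand. \textbf{7} (1959), 211--218;
rectification, ibid. \textbf{8} (1960), 116--120.

\end{thebibliography}
\end{document}
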